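\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title[gamma-vectors of edge subdivisions of flag spheres]{gamma-vectors of edge subdivisions of flag spheres, and a counterexample to the flag conjecture of Nevo and Petersen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aisbett and Volodin proved that the $\gamma$-vector of any edge subdivision of the boundary of a cross polytope is the $f$-vector of a flag simplicial complex. We show that the cross polytope can be replaced by any join of flag spheres of dimension at most $2$, and that $2$ cannot be replaced by $3$. In particular there is a flag simplicial polytope whose $\gamma$-vector is not the $f$-vector of any flag complex, which answers a problem of Nevo and Petersen in the negative. Both results follow from a necessary and sufficient condition on the sphere that is being subdivided.
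\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the face numbers of flag homology spheres. Nevo and Petersen \cite{np} asked whether the $\gamma$-vector of such a sphere always counts the faces of a flag complex, and Aisbett \cite{ai} showed that it does for edge subdivisions of the boundary of the cross polytope. We determine how far her theorem extends, and find that the answer in general is no.

Let $\Theta$ be a simplicial complex of dimension $d-1$. Its \emph{$f$-polynomial} and \emph{$h$-polynomial} are
$$f(\Theta)(t)=\sum_{F\in\Theta}t^{|F|},\qquad h(\Theta)(t)=(1-t)^df(\Theta)\Big(\frac{t}{1-t}\Big).$$
For a homology sphere there are unique integers $\gamma_i$ with
$$h(\Theta)(t)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_it^i(1+t)^{d-2i},$$
and $\gamma(\Theta)=\sum\gamma_it^i$ is the \emph{$\gamma$-polynomial}. We write $\Sigma_{d-1}$ for the boundary of the $d$-dimensional cross polytope, which is the join of $d$ copies of $\Sigma_0$. We write $\sd(X)$ for the set of complexes obtained from $X$ by sequences of stellar subdivisions in edges.

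\begin{conj}[Gal {\cite[Conjecture 2.1.7]{gal}}]\label{galconj}
The $\gamma$-polynomial of a flag homology sphere has nonnegative coefficients.
\end{conj}

The following stronger statement was posed as a problem in \cite{np} and as a conjecture in \cite{ai,av}.

\begin{conj}[{\cite[Problem 6.4]{np}}]\label{npconj}
The $\gamma$-polynomial of a flag homology sphere is the $f$-polynomial of a flag simplicial complex.
\end{conj}

The cases in which it has been proved include:
\begin{itemize}
\item Coxeter complexes, and the duals of associahedra and cyclohedra \cite{np},
\item spheres of dimension at most $4$ \cite{do,gal},
\item the spheres in $\sd(\Sigma_{d-1})$, by Aisbett and Volodin \cite{ai,av},
\item flag Bier spheres \cite{lz}.
\end{itemize}
Labb\'e and Nevo \cite{ln} verified several of its numerical consequences for all flag homology spheres. Weaker conjectures of \cite{np} ask only for a balanced complex, or for an arbitrary complex. The balanced version holds for barycentric subdivisions of simplicial spheres \cite{npt}, and matroid analogues are proved in \cite{cfl}. We know of no earlier counterexample to any of these statements about spheres. We prove:

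\begin{thm}\label{mainthm}\leavevmode
\begin{itemize}
\item[(1)] If $X$ is a join of flag homology spheres of dimension at most $2$, then every $\Theta\in\sd(X)$ satisfies Conjecture \ref{npconj}.
\item[(2)] There are a flag $3$-sphere $X$ with $13$ vertices, an integer $m$, and a complex $\Theta\in\sd(X*X*\Sigma_m)$ such that $\gamma(\Theta)$ is not the $f$-polynomial of any flag complex. Moreover $\Theta$ is the boundary of a simplicial polytope.
\end{itemize}
\end{thm}

The main theorem of \cite{ai} is the case of (1) in which every factor has dimension $0$. Suspension does not change $\gamma$, so by (2) Conjecture \ref{npconj} is false in every sufficiently large dimension.

Aisbett's proof keeps track of more than the flag complex $\Gamma$ with $f(\Gamma)=\gamma(\Theta)$. It attaches to each face $F$ a set $K(F)$ of vertices of $\Gamma$ which accounts for the link of $F$. We call such a structure a \emph{$\gamma$-model} (Definition \ref{modeldef}), and part (1) comes from running her induction from other starting points. The main new result is that this auxiliary structure is forced by the numbers alone: a sphere $X$ that is not a join has a $\gamma$-model if and only if Conjecture \ref{npconj} holds throughout $\sd(X*X*\Sigma_m)$ for all $m$ (Theorem \ref{bigthm}). For part (2) it is then enough to find one sphere without a $\gamma$-model, and a short count does this.

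The proof passes to subsequences, and we do not obtain a value of $m$. Conjecture \ref{galconj} and the two weaker conjectures of \cite{np} are not refuted. Indeed the $\gamma$-vectors in (2) are $f$-vectors of simplicial complexes (Proposition \ref{kk}).

The paper is arranged as follows. Section 2 fixes notation. Section 3 introduces $\gamma$-models and proves Theorem \ref{mainthm}(1). Section 4 shows that certain independence polynomials can only come from graphs containing a long path in a prescribed place. Section 5 contains Theorem \ref{bigthm}. Section 6 describes the $13$-vertex sphere and proves Theorem \ref{mainthm}(2).

\section{Definitions}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. The vertex set of $\Theta$ is $V_\Theta$, and $\Theta[W]$ is the subcomplex induced on $W$. The \emph{link} of a face $F$ is $\lk_\Theta(F)=\{G: G\cap F=\emptyset,\ G\cup F\in\Theta\}$, and $*$ denotes the join. From now on \emph{sphere} means flag homology sphere. We abbreviate
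$$\gamma_\Theta(F)=\gamma(\lk_\Theta(F)).$$

The \emph{subdivision} $\Theta'$ of $\Theta$ in an edge $S$ has one new vertex $s$. Its faces are the faces of $\Theta$ not containing $S$, and the sets $G\cup\{s\}$ with $S\not\subseteq G$ and $G\cup S\in\Theta$. Links, joins and edge subdivisions of spheres are spheres. We use the standard formulas (see \cite{gal} and \cite[Section 2]{ai})
\begin{gather*}
\gamma(\Sigma_{d-1})=1,\qquad \gamma_1(\Theta)=|V_\Theta|-2d,\qquad \gamma(\Theta_1*\Theta_2)=\gamma(\Theta_1)\gamma(\Theta_2),\\
\gamma(\Theta')=\gamma(\Theta)+t\gamma_\Theta(S).
\end{gather*}

\begin{lemma}[Compare {\cite[Section 3]{ai}}]\label{links}
For every face $F$ of $\Theta'$,
$$\gamma_{\Theta'}(F)=\begin{cases}
\gamma_\Theta(F)+t\gamma_\Theta(F\cup S)&\text{if }F\in\lk_\Theta(S),\\
\gamma_\Theta((F-\{s\})\cup S)&\text{if }s\in F,\\
\gamma_\Theta(F)&\text{otherwise.}\end{cases}$$
\end{lemma}

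\begin{proof}
In the first case $\lk_{\Theta'}(F)$ is the subdivision of $\lk_\Theta(F)$ in $S$. In the second it is $\lk_\Theta((F-\{s\})\cup S)$ or its suspension. In the third it is $\lk_\Theta(F)$, possibly with one vertex renamed $s$.
\end{proof}

Let $H$ be a graph with a weight on each vertex. We write $Z(H)$ for the sum, over the independent sets of $H$, of the product of the weights. The open and closed neighbourhoods of a vertex $x$ are $N(x)$ and $N[x]$. If $x$ has weight $w$ then
$$Z(H)=Z(H-x)+wZ(H-N[x]).$$
When all weights are $t$, $Z(H)$ is the \emph{independence polynomial}. The independence polynomials of graphs are exactly the $f$-polynomials of flag complexes.

\section{$\gamma$-models}

The next definition isolates the property established in \cite[Section 4]{ai}.

\begin{defn}\label{modeldef}
A \emph{$\gamma$-model} of a sphere $\Theta$ is a flag complex $\Gamma$ with subsets $K(v)\subseteq V_\Gamma$, for $v\in V_\Theta$, such that
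$$f(\Gamma[K(F)])=\gamma_\Theta(F)\quad\text{for all }F\in\Theta.$$
Here $K(F)=\bigcap_{v\in F}K(v)$ and $K(\emptyset)=V_\Gamma$. In particular $f(\Gamma)=\gamma(\Theta)$.
\end{defn}

\begin{prop}\label{closure}
Joins and edge subdivisions of spheres with $\gamma$-models have $\gamma$-models.
\end{prop}

\begin{proof}
For $\Theta_1*\Theta_2$ take $\Gamma_1*\Gamma_2$. Enlarge each set $K(v)$ by all the vertices of the other factor.

For a subdivision in $S$ we use Aisbett's rule. Add to $\Gamma$ a vertex $w$ adjacent exactly to $K(S)$. Put $K'(s)=K(S)$, put $K'(v)=K(v)\cup\{w\}$ if $v$ is a vertex of $\lk_\Theta(S)$, and put $K'(v)=K(v)$ otherwise. Since $\Theta$ is flag, in the three cases of Lemma \ref{links} the set $K'(F)$ equals $K(F)\cup\{w\}$, $K((F-\{s\})\cup S)$ and $K(F)$ respectively. In the first case the neighbours of $w$ in $K(F)$ form $K(F\cup S)$. So the $f$-polynomials obey the recursion of Lemma \ref{links}.
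\end{proof}

\begin{prop}\label{lowdim}
Every sphere $X$ of dimension at most $2$ has a $\gamma$-model.
\end{prop}

\begin{proof}
For $\Sigma_0$ take $\Gamma=\{\emptyset\}$. By Proposition \ref{closure} this also covers the polygons and the octahedron. Let $X$ be any other flag $2$-sphere. We need subsets $K(v)$ of a set of size $|V_X|-6$, with $|K(v)|=\deg v-4$, such that adjacent vertices receive disjoint sets. We use induction on $|V_X|$.

It is well known that some edge of $X$ lies in no induced $4$-cycle; here is a proof. Suppose not. Choose a disc $D$ bounded by an induced $4$-cycle $abcd$ with as few interior vertices as possible, and let $v$ be an interior vertex. By minimality an induced $4$-cycle through $v$ must leave $D$. So it consists of $v$, two opposite vertices of $abcd$, and a vertex outside $D$. Hence the neighbours of $v$ are $a,b,c,d$, and each of the pairs $a,c$ and $b,d$ has a common neighbour outside $D$. By planarity these two neighbours coincide, so $X$ is the octahedron, a contradiction.

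Contract such an edge $\{v',v''\}$ to a vertex $v$. The result is a smaller flag $2$-sphere, so it has a model. Since $\deg v-4=(\deg v'-4)+(\deg v''-4)$, we can split $K(v)$ into disjoint sets $K(v')$ and $K(v'')$ of the right sizes. The two common neighbours of $v'$ and $v''$ are not adjacent, and each has one more neighbour in $X$ than after the contraction. Adding a single new element to both of their sets gives a model of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
Combine Propositions \ref{closure} and \ref{lowdim}.
\end{proof}

In dimension $3$ a weaker conclusion survives.

\begin{prop}\label{kk}
If $X$ is a join of spheres of dimension at most $3$ and $\Theta\in\sd(X)$, then $\gamma(\Theta)$ is the $f$-polynomial of a simplicial complex.
\end{prop}

\begin{proof}
We show that every $\gamma_\Theta(F)$ is an $f$-polynomial, and that $\gamma_\Theta(F')\le\gamma_\Theta(F)$ coefficientwise whenever $F\subseteq F'$. In dimension at most $3$ this follows from $0\le\gamma_2\le\gamma_1^2/4$ \cite{do,gal}, and from $\gamma_1(\lk v)\le\gamma_1$, which holds because every vertex has a non-neighbour. Both properties pass to joins, and the second passes to subdivisions by Lemma \ref{links}. Finally, if $g\le f$ are $f$-polynomials then their compressed (Kruskal--Katona) complexes are nested. Coning over the smaller one shows that $f+tg$ is an $f$-polynomial.
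\end{proof}

\section{Marked graphs and long paths}

A \emph{marked graph} is a graph in which some vertices, the \emph{marks}, are weighted by distinct variables, and all other vertices have weight $t$. A polynomial is \emph{graphic} if it equals $Z(H)$ for a marked graph $H$. Let $P=A+wB$, where $A$ and $B$ do not involve the variable $w$. Define
$$\pi P=(A+tB)+wA.$$
On graphs, this attaches a pendant vertex to the mark $w$ and moves the mark to the new vertex.

\begin{lemma}\label{peel}
If $A$ and $B$ have constant term $1$ and $\pi P$ is graphic, then $P$ is graphic.
\end{lemma}

\begin{proof}
Let $Z(H)=\pi P$ and let $x$ be the mark $w$. Then $Z(H-x)-Z(H-N[x])=tB$. The linear part of the left side is the sum of the weights on $N(x)$. So $x$ has exactly one neighbour, and it is unmarked. Delete $x$ and mark that neighbour by $w$.
\end{proof}

We now change variables, putting
$$t=r(1+r),\qquad \lambda=1+r,\qquad \mu=-r,\qquad z=\mu/\lambda,\qquad \bar r=-1-r.$$
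A bar denotes the automorphism $r\mapsto\bar r$, which fixes $t$ and all other variables. Note that $\lambda r=\mu\bar r=t$, and that $|z|<1$ when $\operatorname{Re}r>-1/2$. For $-1/2<r<0$ we have $t<0$ and $0<z<1$. The path on $n$ vertices has independence polynomial
$$p_n=\frac{\lambda^{n+2}-\mu^{n+2}}{1+2r}.$$
Let $\Lambda=\QQ[r,\lambda^{-1}]$, a unique factorization domain whose units are the constant multiples of the powers of $\lambda$.

Write $P[w]$ for the result of putting $w=r$ in $P$. If $A,B\in\ZZ[t][y]$, where $y$ stands for the remaining variables, then $P[w]$ determines $P$, because $1,r$ is a basis of $\ZZ[r]$ over $\ZZ[t]$. Applying $\pi$ multiplies $P[w]$ by $\lambda$ and multiplies $P|_{w=\bar r}$ by $\mu$.

Write $\pi^nP=A_n+wB_n$. For $Q=A'+wB'$ define
$$T_n(P,Q)=A_{n-1}A'+tB_{n-1}B'.$$
On graphs, this makes the two marks the ends of an unmarked path with $n$ vertices. We have
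\begin{equation}\label{Tn}
(1+2r)\,T_n(P,Q)=\lambda^n(PQ)|_{w=r}-\mu^n(PQ)|_{w=\bar r},
\end{equation}
as one checks directly for $n=1$, the general case following from the effect of $\pi$.

The aim of this section is to recover a graph for $P$ from graphs for the $T_n(P,Q)$. Some hypotheses are to be expected, since even a path can share its independence polynomial with many other graphs \cite{bbc}. We need the following theorem, which builds on Shearer \cite{sh}.

\begin{thm}[Scott and Sokal {\cite[Proposition 2.8 and Theorem 2.10]{ss}}]\label{ssthm}
Give each vertex $x$ of $H$ the weight $-\xi_x$. The Taylor series of $-\log Z(H)$ in the $\xi_x$ has nonnegative coefficients. It converges at every point $\xi\ge0$ that can be joined to $0$ by a path in the nonnegative orthant along which $Z(H)>0$.
\end{thm}

At such a point let $\omega(S)\ge0$ be the sum of the terms that involve exactly the vertices of $S$. Then
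\begin{equation}\label{mayer}
-\log Z(H[W])=\sum_{S\subseteq W}\omega(S)\quad\text{for every set $W$ of vertices.}
\end{equation}

\begin{lemma}\label{first}
Give each vertex of $H$ the weight $t$ or $r$. Suppose that $-1/2\le r_0<0$ and that $Z(H)$ has no zero in $(r_0,0]$.
\begin{itemize}
\item[(1)] For every induced subgraph $H'$ we have $Z(H')\ge Z(H)\ge0$ on $[r_0,0]$.
\item[(2)] If $H$ is connected, $r_0>-1/2$ and $Z(H)$ vanishes at $r_0$, then this zero is simple, and $Z(H')>0$ at $r_0$ for every proper induced subgraph $H'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{mayer} and continuity. For (2), suppose that $H'$ is a minimal proper induced subgraph with $Z(H')=0$ at $r_0$. Choose $x\notin H'$ with a neighbour in $H'$. Adding $x$ to $H'$ gives the value $(\text{weight of }x)\cdot Z(H'-N(x))<0$, contrary to (1). The derivative of $Z(H)$ at $r_0$ is a positive combination of the numbers $Z(H-N[x])>0$, so the zero is simple.
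\end{proof}

\begin{lemma}\label{corr}
Give every vertex of $H$ the weight $t$, and let $r$ be the largest zero of $Z(H)$ in $(-1/2,0)$. If $u$ and $v$ are at finite distance $\ell\ge3$, then at $r$
$$Z(H-u)\,Z(H-v)\ \ge\ t^2(1-z)^2z^{\ell-1}\,Z(H-u-v)^2.$$
\end{lemma}

\begin{proof}
Put $H'=H-u-v$. By Lemma \ref{first} we may assume that $Z(H')>0$ on $[r,0]$, so that \eqref{mayer} applies to $H'$. Let $Z_{00},Z_{10},Z_{01},Z_{11}$ be the values of $Z$ on $H'$, $H'-N(u)$, $H'-N(v)$ and $H'-N(u)-N(v)$. Expanding at $u$ and $v$, and using $Z(H)=0$, gives
$$Z(H-u)Z(H-v)=t^2(Z_{10}Z_{01}-Z_{00}Z_{11}).$$
By \eqref{mayer}, $\log(Z_{10}Z_{01}/Z_{00}Z_{11})$ is the sum of $\omega(S)$ over the sets $S$ that meet both $N(u)$ and $N(v)$. Keep only the sets contained in the interior of one shortest path from $u$ to $v$. This interior is an induced path on $j=\ell-1$ vertices, so
$$\frac{Z_{10}Z_{01}}{Z_{00}Z_{11}}\ge\frac{p_{j-1}^2}{p_jp_{j-2}}=1+\frac{z^j(1-z)^2}{(1-z^j)(1-z^{j+2})}\ge1+z^j(1-z)^2 .$$
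Finally $Z_{11}\ge Z_{00}$.
\end{proof}

\begin{prop}\label{rigid}
Let $P=A+wB$ and $Q=A'+wB'$, where $A,B\in\ZZ[t][y]$ and $A',B'\in\ZZ[t]$ all have constant term $1$. Suppose that $\alpha=P[w]$ and $\beta=Q[w]$ are irreducible in $\Lambda[y]$. Suppose that for infinitely many $n$ there is a marked graph $H_n$ with $Z(H_n)=T_n(P,Q)$, and that one of the following holds.
\begin{itemize}
\item[(I)] $Q=1+qt+w$ for an integer $q\ge3$, so that $\beta=\lambda(1+qr)$. The polynomial $P$ involves at least one of the variables $y$, and $\alpha|_{y=t}$ has no zero in $[-1/q,0]$. Each $H_n$ is connected.
\item[(II)] $P=Q$. The polynomial $\alpha$ has a zero in $(-1/2,0)$, and has no zero there in common with $\bar\alpha$. Each $H_n$ has a component whose deletion leaves a graph of bounded independence number.
\end{itemize}
Then $P$ is graphic.
\end{prop}

\begin{proof}
All bounds are independent of $n$, and we pass to subsequences freely. By \eqref{Tn},
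$$Z(H_n)=\frac{\lambda^ng_n}{1+2r},\qquad\text{where } g_n=\alpha\beta-z^n\bar\alpha\bar\beta.$$

\smallskip\noindent\emph{Step 1: $H_n$ is a subdivision of a fixed graph.} Put $y=t$. Let $H_n$ have $N$ vertices, $M$ edges, $\tau$ triangles and degrees $d_x$, and put $R=\sum_x\binom{d_x}2$. Counting the independent sets of size at most $3$ gives
$$\log Z(H_n)=Nt-(N/2+M)t^2+(N/3+2M+R-\tau)t^3+\cdots.$$
For $n\ge4$ the left side is congruent modulo $t^4$ to $n\log\lambda+\log(\alpha\beta/(1+2r))$, and $\log\lambda=t-\frac32t^2+\frac{10}3t^3-\cdots$. Hence $N-n$, $M-n$ and $R-\tau-n$ are constant. The number of components is bounded in both cases. So the cycle rank is bounded, and therefore so is $\tau$. It follows that $\sum_x(d_x-2)^2=2R-6M+4N$ is bounded.

Restore the marks. Along a subsequence there is now a fixed marked graph $C$ with $k\ge1$ disjoint pairs of unmarked vertices, called \emph{terminals}, with the following property. The graph $H_n$ is obtained from $C$ by joining the $j$th pair by a new unmarked path with $n_j$ vertices (counting its ends), and each $n_j\to\infty$. We call these the \emph{long paths}. By enlarging $C$ along them we may assume that every component of $C$ has a vertex that is not a terminal. Note that $\sum n_j=n+c$ for a constant $c$.

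\smallskip\noindent\emph{Step 2: the limit.} For $J\subseteq\{1,\dots,k\}$ let $Z_J(C)$ be the value of $Z(C)$ when the $j$th pair of terminals has weight $\bar r$ for $j\in J$ and weight $r$ otherwise. An independent set of $C$ that contains $i$ vertices of the $j$th pair extends over the $j$th long path with total weight $p_{n_j-2-i}$. Moreover $(1+2r)t^ip_{n_j-2-i}=\lambda^{n_j}r^i-\mu^{n_j}\bar r^i$. Therefore
$$(1+2r)^kZ(H_n)=\lambda^{n+c}\sum_J(-1)^{|J|}z^{\sum_{j\in J}n_j}Z_J(C).$$
From now on the terminals of $C$ have weight $r$, so that $Z(C)=Z_\emptyset(C)$. The same computation applies after deleting any set $W$ of non-terminal vertices of $C$, and gives
\begin{equation}\label{limit}
\lambda^{-n}Z(H_n-W)\longrightarrow\lambda^c(1+2r)^{-k}Z(C-W)
\end{equation}
locally uniformly on $\operatorname{Re}r>-1/2$. Taking $W=\emptyset$ we get
\begin{equation}\label{factor}
\lambda^cZ(C)=(1+2r)^{k-1}\alpha\beta.
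\end{equation}

\smallskip\noindent\emph{Step 3: two vertices of $C$ are at distance $n-O(1)$.} In this step $y=t$. Let $r_0$ be the largest zero of $\alpha\beta$ in $(-1/2,0)$. It is simple in case (I), where $r_0=-1/q$, and double in case (II). Call a component of $C$ \emph{critical} if its polynomial vanishes at $r_0$. By \eqref{factor} and Lemma \ref{first} there is exactly one critical component in case (I), and there are exactly two in case (II). Moreover $Z(C-W)>0$ at $r_0$ whenever $W$ meets every critical component.

For large $n$, $Z(H_n)$ has a largest zero $r_n$ in $(-1/2,0)$, and $r_n\to r_0$. In case (I) this holds because $r_0$ is simple, and in case (II) because $g_n(r_0)<0$. In the rest of this step all functions are evaluated at $r_n$. We choose non-terminal vertices $u,v$, in different components of $C$ but in the same component of $H_n$, such that $\{u,v\}$ meets every critical component and
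\begin{equation}\label{small}
Z(H_n-u)\,Z(H_n-v)=O(\lambda^{2n}z^n).
\end{equation}

In case (I) let $u$ be a mark and let $v$ lie in the critical component. Since $g_n=0$ and $\alpha(r_0)\ne0$, we have $\beta=O(z^n)$. Now $Z(H_n-u)$ is obtained from $T_n(P,Q)$ by setting the variable of $u$ to $0$, so \eqref{Tn} gives $Z(H_n-u)=O(\lambda^nz^n)$. By \eqref{limit}, $Z(C-u)$ vanishes at $r_0$, so $u$ is not in the critical component. Also $Z(H_n-v)=O(\lambda^n)$ by \eqref{limit}, and \eqref{small} follows.

In case (II) take $u$ and $v$ in the two critical components. Each of these contains a terminal, since otherwise it would be a component of $H_n$ and $g_n(r_0)$ would vanish. All long paths lie in the one large component of $H_n$, so $u$ and $v$ do too. Since $g_n=0$ we have $\alpha=O(z^{n/2})$, and hence $g_n'=O(z^{n/2})$. Therefore
$$\sum_xZ(H_n-N[x])=\frac{d}{dt}Z(H_n)=\frac{\lambda^ng_n'}{(1+2r)^2}=O(\lambda^nz^{n/2}).$$
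The terms on the left are nonnegative by Lemma \ref{first}, and $Z(H_n-x)=-tZ(H_n-N[x])$. This proves \eqref{small}.

In both cases $\lambda^{-n}Z(H_n-u-v)$ has a positive limit, by \eqref{limit}. The distance $\ell$ between $u$ and $v$ is finite and tends to infinity. Lemma \ref{corr} and \eqref{small} give $z^\ell=O(z^n)$. Since $z$ converges to a number in $(0,1)$, we conclude that $\ell\ge n-O(1)$.

\smallskip\noindent\emph{Step 4: cutting out a graph for $P$.} A shortest path from $u$ to $v$ misses only boundedly many vertices of $H_n$, so it runs through every long path. It cannot return to a component of $C$ after traversing a long path. So it visits distinct components $C_0\ni u,C_1,\dots,C_k\ni v$. The components $C_0$ and $C_k$ have one terminal each, and the others have two each.

Now compare irreducible factors in \eqref{factor}, with the variables $y$ restored. We have $\alpha\mid Z(C_0)$. In case (I) this is because $Z(C_0)$ involves a variable $y$, and in case (II) because it vanishes at $r_0$. So $Z(C_k)$ involves no variable $y$; it vanishes at $r_0$, and hence $\beta\mid Z(C_k)$. For $0<i<k$ it follows that $Z(C_i)$ is a unit times a power of $1+2r$, and so has no zero in $(-1/2,0]$. A shortest path between the two terminals of $C_i$ has polynomial $\lambda^j(1+2r)$ for some $j\geq 0$. By Lemma \ref{first}(1), $Z(C_i)$ vanishes at $-1/2$. Thus $C_1,\dots,C_{k-1}$ account for all of $(1+2r)^{k-1}$, and comparing constant terms gives $Z(C_0)=\lambda^j\alpha$ for some $j\in\ZZ$.

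Mark the terminal of $C_0$ by $w$, and let $P'$ be the resulting graphic polynomial. Then $P'[w]=\lambda^jP[w]$. If $j\le0$ then $P=\pi^{-j}P'$ is graphic. If $j>0$ then $\pi^jP=P'$, and $P$ is graphic by Lemma \ref{peel}.
\end{proof}

\section{The main theorem}

In this section we prove:

\begin{thm}\label{bigthm}
Let $X$ be a sphere of dimension at least $0$ that is not a join of two smaller complexes. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a $\gamma$-model.
\item[(2)] For every $m$ and every $\Theta\in\sd(X*X*\Sigma_m)$, $\gamma(\Theta)$ is the $f$-polynomial of a flag complex.
\end{itemize}
\end{thm}

Fix $X$. For a sphere $\Theta$ and $U\subseteq V_\Theta$ define
$$P(\Theta,U)=\sum_{F\in\Theta[U]}\gamma_\Theta(F)\,y^F,\qquad y^F=\prod_{v\in F}y_v.$$
We will show that (2) forces $P(X,V_X)$ to be graphic. The method is to hide the variables one at a time behind long paths, and then to recover them with Proposition \ref{rigid}.

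Call a polynomial \emph{spherical} if, up to the names of its variables, it is $P(\Theta,U)$ with $\Theta\in\sd(X*\Sigma_m)$ for some $m\ge-1$. It then has degree one in each variable $y_v$, and the coefficient of $y_v$ has constant term $1$. For $P=A+wB$ and integers $q,L\ge1$ define
$$P^{q,L}=(\pi^LP)|_{w=qt}=T_L(P,\,1+qt+w).$$
Thus $P^{q,L}=DA+EB$, where
\begin{equation}\label{DE}
(D,E)=(1,qt)\begin{pmatrix}1&t\\1&0\end{pmatrix}^{L}.
\end{equation}

\begin{lemma}\label{ops}
Let $P$ be spherical, let $w$ be one of its variables, and let $w'$ be a new variable. Then $(1+w')P+qt\,\partial P/\partial w$, $\pi P$ and $P^{q,L}$ are spherical. If $w$ is the only variable of $P$ other than $t$, then $T_n(P,P)=\gamma(\Theta)$ for some $m$ and some $\Theta\in\sd(X*X*\Sigma_m)$.
\end{lemma}

\begin{proof}
Let $P=P(\Theta,U)$ and $w=y_v$. Suspend $\Theta$ with poles $e,e'$. Subdivide $\{v,e\}$, then the edge from $v$ to the new vertex, and so on, $q$ times in all. Each of these edges has link $\lk_\Theta(v)$. By Lemma \ref{links} each subdivision adds $t\gamma_\Theta(F\cup\{v\})$ to the polynomial of each face $F\in\lk_\Theta(v)$. It leaves the polynomials of the other faces of the cone $\Theta*\{e'\}$ unchanged. So the set $U\cup\{e'\}$ yields $(1+w')P+qt\,\partial P/\partial w$.

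Removing a vertex from $U$ sets its variable to $0$. Taking $q=1$ and $w=0$ gives $\pi P$, and taking $w=w'=0$ gives $P|_{w=qt}$. Hence $P^{q,L}$ is spherical. For the last statement, join spheres that realize $\pi^{n-1}P$ and $P$, and subdivide the edge between their two distinguished vertices.
\end{proof}

\begin{defn}
A spherical polynomial $P$ in $y_0,\dots,y_k$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $P,P[y_0],\dots,P[y_k]$ are irreducible in $\Lambda[y]$;
\item[(b)] $P=(1+y_0)A+3tB$, where $A,B\in\ZZ[t][y_1,\dots,y_k]$ are both nonzero modulo the ideal $(3,t+1)$;
\item[(c)] if $k=0$, then $P[y_0]$ has a zero in $(-1/2,0)$.
\end{itemize}
\end{defn}

We need three results about admissible polynomials: they exist, their variables can be removed, and under (2) they are graphic.

\begin{prop}\label{start}
Let $V_X=\{1,\dots,k\}$ and $P_X=P(X,V_X)$. Then
$$P^+=(1+y_0)P_X+3t\,\partial P_X/\partial y_1$$
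is admissible.
\end{prop}

\begin{proof}
It is spherical by Lemma \ref{ops}. Condition (b) holds because $y^\sigma$ has coefficient $1$ in $P_X$ for every facet $\sigma$, and (c) is vacuous.

For (a), let $\Phi$ be $P^+$ or $P^+[y_i]$, and choose a facet $\sigma$ that does not contain $i$. The coefficient of $y_0y^\sigma$ in $\Phi$ is $1$, except that when $i=0$ the coefficient of $y^\sigma$ is $\lambda$. So by Gauss's lemma it suffices to prove irreducibility over $\QQ(r)$. Distinct irreducible factors of $\Phi$ involve disjoint sets of variables.

Let $G$ be the graph of non-edges of $X$. It is connected, because $X$ is not a join. If $a,b\neq i$ are adjacent in $G$, then no monomial of $\Phi$ contains $y_ay_b$, so $y_a$ and $y_b$ belong to the same factor. If $i\ge1$ has been eliminated we must also treat an edge $\{a,b\}$ of $X$ whose ends are both adjacent to $i$ in $G$. For $S\subseteq\{a,b\}$ the coefficient of $y^S$ in $\Phi$ is $\Phi_S=1+c_Sr+\cdots$, where
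$$c_S=\gamma_1(\lk S)+3\chi_1(S)+\chi_i(S),\qquad\gamma_1(\lk S)=\sum_{u\in V_X}\chi_u(S)-2(d-|S|).$$
Here $d=\dim X+1$, and $\chi_u(S)$ is $1$ if $S\in\lk_X(u)$ and $0$ otherwise. By flagness,
$$\sum_S(-1)^{|S|}\chi_u(S)=(1-\chi_u(\{a\}))(1-\chi_u(\{b\}))\ge0,$$
and the value is $1$ for $u=i$. So $\sum_S(-1)^{|S|}c_S>0$, and $\Phi_\emptyset\Phi_{\{a,b\}}\ne\Phi_{\{a\}}\Phi_{\{b\}}$. Again $y_a$ and $y_b$ belong to the same factor. Thus all the remaining variables $y_a$ with $a\ge1$ belong to one factor.

Finally suppose that $y_0$ remains, and write $\Phi=(1+y_0)A+3tB$. If $y_0$ belonged to a different factor, then $A$ and $B$ would be proportional over $\QQ(r)$. But $y^\sigma$ has coefficient $1$ in $A$ and $0$ in $B$, and $B\ne0$.
\end{proof}

\begin{prop}\label{generic}
Let $P$ be admissible with $k\ge1$, and put $w=y_k$. There are arbitrarily large $q$ such that $P^{q,L}$ is admissible for infinitely many $L$.
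\end{prop}

\begin{proof}
Let $\Phi=\Phi_0+w\Phi_1$ be one of $P,P[y_0],\dots,P[y_{k-1}]$. The corresponding polynomial for $P^{q,L}$ is $\Phi^{q,L}=D\Phi_0+E\Phi_1$. We claim that there are $\kappa$ and $q_0$ with the following property: for any finite set $\mathcal Q$ of integers $\ge q_0$ and all sufficiently large $L$, the polynomial $\Phi^{q,L}$ is irreducible for all but $\kappa$ of the $q\in\mathcal Q$.

Fix $L$. The matrix in \eqref{DE} is invertible when $t\ne0$, so distinct $q$ give distinct points $(D:E)$, even after specializing $r$ to any $r_1\ne0,-1$. Since $\Phi$ is irreducible, $\Phi_0$ and $\Phi_1$ do not both vanish identically at $r_1$. Also $\Phi^{q,L}$ has constant term $1$. Hence:
\begin{itemize}
\item[($*$)] for each $r_1\ne-1$, at most one $q$ makes $\Phi^{q,L}$ vanish identically at $r=r_1$.
\end{itemize}

\smallskip\noindent\emph{Case 1: $\Phi$ involves a variable $y_a\ne w$.} By irreducibility, $\Phi_0$ and $\Phi_1$ are linearly independent over $\QQ(r)$. So some $2\times2$ minor of their coefficients is a nonzero polynomial in $r$, and $\Phi^{q,L}$ can vanish identically at $r_1\neq-1$ only if $r_1$ is a zero of this minor. By ($*$), the coefficients of $\Phi^{q,L}$ are coprime in $\Lambda$ for all but boundedly many $q$.

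For two variables $y_a,y_b\ne w$ put $\Delta_{ab}(\Phi)=\partial_a\Phi\,\partial_b\Phi-\Phi\,\partial_a\partial_b\Phi$. This is nonzero, since otherwise the prime $\Phi$ would divide $\partial_a\Phi$ or $\partial_b\Phi$. So $\Delta_{ab}(D\Phi_0+E\Phi_1)$ is a nonzero quadratic form in $(D,E)$, and it vanishes for at most two $q$. It would vanish if $y_a$ and $y_b$ belonged to different factors of $\Phi^{q,L}$. The claim follows.

\smallskip\noindent\emph{Case 2: $k=1$ and $\Phi=P[y_0]$.} The argument here is in the spirit of Salem \cite{sa}. Put $g=\Phi^{q,L}\in\ZZ[r]$, $\varphi=\Phi|_{w=r}$ and $\psi=\Phi|_{w=\bar r}$. By \eqref{Tn},
$$(1+2r)g=\lambda^{L+1}(1+qr)\varphi-\mu^{L+1}(1+q\bar r)\psi.$$
If $\psi=0$ then $\Phi=\Phi_1\cdot(w-\bar r)$, so $\Phi_1$ is a unit and $g$ is a unit times $1+qr$. The claim and condition (c) then hold.

Otherwise choose $0<\delta<1/4$ such that $\varphi\psi$ has no zero with $0<|r|\le\delta$, and let $q\ge2/\delta$. For large $L$, Hurwitz's theorem shows that $g$ has exactly one zero in $|r|\le\delta$. This zero is real and close to $-1/q$, which gives (c). Write $g=g_1g_2$ in $\ZZ[r]$, where both factors have constant term $1$ and $g_1$ is the irreducible factor with this zero. For $h=\prod(1+\rho_ir)\in\ZZ[r]$ the number
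$$\nu(h)=q^{\deg h}|h(-1/q)|=\prod|q-\rho_i|$$
is an integer. We have $g(-1/q)=q^{-L}\psi(-1/q)\ne0$. Also $\deg g\le L+c$ with $c$ independent of $q$ and $L$, because $D$ and $E$ have degree at most $L+2$ in $r$. So $0<\nu(g)=O(q^c)$. On the other hand $\nu(g_1)\ge1$. The numbers $\rho_i$ belonging to $g_2$ satisfy $|\rho_i|<1/\delta\le q/2$, so $\nu(g_2)\ge(q/2)^{\deg g_2}$. Thus the degree of $g_2$ is bounded independently of $q$ and $L$, and so are its coefficients. Therefore $g_2$ lies in a fixed finite set of polynomials. By ($*$), for all but boundedly many $q$ it has no zero other than $-1$, and is then a unit of $\Lambda$. This proves the claim.

\smallskip
For (b), note that $P^{q,L}=(1+y_0)A^{q,L}+3tB^{q,L}$. Modulo $(3,t+1)$ the three residues of $q$ give three distinct points $(D:E)$. So for each $L$ at most one residue makes $A^{q,L}$ vanish, and at most one makes $B^{q,L}$ vanish.

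Now choose $\mathcal Q$ to contain sufficiently many large integers from each residue class modulo $3$. For every large $L$, some $q\in\mathcal Q$ makes $P^{q,L}$ admissible. One such $q$ serves for infinitely many $L$.
\end{proof}

\begin{prop}\label{descent}
If condition (2) of Theorem \ref{bigthm} holds, then every admissible polynomial $P$ is graphic.
\end{prop}

\begin{proof}
We use induction on $k$. Let $k=0$, so that $P=(1+y_0)A+3tB$ with $A,B\in\ZZ[t]$. By Lemma \ref{ops} and (2), $T_n=T_n(P,P)$ is the independence polynomial of a graph $H_n$. By \eqref{Tn},
$$T_n=A^2p_n+6tAB\,p_{n-1}+9t^2B^2p_{n-2}.$$
Take $n=3^e-2$ with $e\ge2$, and put $s=1+4t=(1+2r)^2$. We work with rational numbers whose denominators are prime to $3$. By (b), $A$ and $B$ are prime to $3$ at $s=0$. From
$$p_n=2^{-n-1}\sum_j\binom{n+2}{2j+1}s^j$$
we see that $T_n$ is divisible by $s^{(n+1)/2}$ modulo $3$, and that its value at $s=0$ is divisible by $3$ but not by $9$.

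Now argue as in Eisenstein's criterion. Exactly one component of $H_n$ has a polynomial whose value at $s=0$ is divisible by $3$. Modulo $3$ that polynomial is nonzero and divisible by $s^{(n+1)/2}$, so its degree is at least $(n+1)/2$. Since $\deg T_n\le n/2+O(1)$, the rest of $H_n$ has bounded independence number.

A common zero of $\alpha=P[y_0]$ and $\bar\alpha$ in $(-1/2,0)$ would be a zero of both coefficients of $P$, contrary to (a). So Proposition \ref{rigid}(II) applies, and $P$ is graphic.

Let $k\ge1$ and $w=y_k$. By Proposition \ref{generic} choose $q\geq3$ such that $P^{q,L}$ is admissible for infinitely many $L$, and so large that $P[w]|_{y=t}$ has no zero in $[-1/q,0]$. By induction $P^{q,L}=Z(H_L)$ for marked graphs $H_L$. The polynomial of a nonempty marked graph is not a unit of $\Lambda[y]$: it either involves a variable $y$, or is nonconstant with value $1$ at $r=-1$. So $H_L$ is connected, by (a). Proposition \ref{rigid}(I) shows that $P$ is graphic.
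\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm}]
Proposition \ref{closure} shows that (1) implies (2). Assume (2). By Propositions \ref{start} and \ref{descent}, $P^+$ is graphic. Deleting the closed neighbourhood of the mark $y_0$ leaves a marked graph $H$ with $Z(H)=P(X,V_X)$. Let $\Gamma$ be the complex of independent sets of unmarked vertices of $H$. Let $K(v)$ be the set of unmarked vertices that are not adjacent to the mark $y_v$. For $F\in X$ the coefficient of $y^F$ in $Z(H)$ is $\gamma_X(F)\neq0$. So the marks in $F$ are independent, and this coefficient equals $f(\Gamma[K(F)])$. Thus we have a $\gamma$-model of $X$.
\end{proof}

\section{A sphere without a $\gamma$-model}

Let $X$ be the flag complex on $\ZZ/13$ in which two vertices are adjacent when their difference is $\pm1$, $\pm2$, $\pm3$ or $\pm5$. Its non-edges have differences $\pm4$ and $\pm6$. They form a connected graph, so $X$ is not a join. That graph is isomorphic to the circulant graph $C_{13}(1,5)$, which is known to be Gorenstein \cite{no}. We include a direct proof that $X$ is polytopal, using one of the bi-cyclic polytopes of \cite{sm}.

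\begin{prop}\label{poly}
$X$ is the boundary of a simplicial $4$-polytope. The link of an edge of difference $\pm1$ or $\pm5$ is a $4$-cycle.
\end{prop}

\begin{proof}
The maps $j\mapsto j+1$ and $j\mapsto5j$ are automorphisms of $X$. Under them the edges of difference $\pm1,\pm5$ are equivalent to $\{0,1\}$, whose link is the cycle $(2,3,-2,-1)$. The other edges are equivalent to $\{0,2\}$, whose link is the cycle $(1,3,5,-3,-1)$. So $X$ is pure of dimension $3$, and each triangle lies in exactly two facets. No triangle has all its differences in $\{\pm2,\pm3\}$. Hence every facet is equivalent to one containing $\{0,1\}$, and so to $\{0,1,2,3\}$ or $\{-1,1,2,4\}$.

Let $\Pi\subset\mathbb C^2$ be the convex hull of the points
$$c_j=(e^{m\pi i/13},\,e^{5m\pi i/13}),\qquad m=2j-3\in\{\pm1,\pm3,\dots,\pm11,13\}.$$
Both automorphisms are induced by isometries of $\Pi$. Taking real parts projects the $c_j$ to seven points of the plane, whose coordinates to two decimal places are
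$$\begin{array}{c|rrrrrrr}
|m|&1&3&5&7&9&11&13\\\hline
\cos(m\pi/13)&0.97&0.75&0.35&-0.12&-0.57&-0.89&-1\\
\cos(5m\pi/13)&0.35&-0.89&0.97&-0.57&-0.12&0.75&-1
\end{array}$$
The first point is joined to the second and to the third by edges of their convex hull, and these edges contain none of the other points. So $\{0,1,2,3\}$ and $\{-1,1,2,4\}$ are the vertex sets of faces of $\Pi$. These faces are tetrahedra, because the vector $(\sin(m\pi/13),\sin(5m\pi/13))$ has positive entries for $m=1$ and entries of opposite signs for $m=3,5$. Thus every facet of $X$ is a facet of $\Pi$. Each triangle of $X$ lies in two of these facets, and the dual graph of $\Pi$ is connected, so $\Pi$ has no other facets.
\end{proof}

\begin{prop}\label{nomodel}
$X$ has no $\gamma$-model.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ and the sets $K(v)$ form a model. Since $X$ has $13$ vertices and each vertex link has $8$,
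$$|V_\Gamma|=13-8=5,\qquad|K(v)|=8-6=2.$$
A $4$-cycle has $\gamma=1$, so $K(u)\cap K(v)=\emptyset$ whenever $u-v\in\{\pm1,\pm5\}$. Hence for each $x\in V_\Gamma$ no two elements of $\{v:x\in K(v)\}$ differ by $\pm1$ or $\pm5$. Multiplying this set by $4$ gives a set with no difference $\pm4$ or $\pm6$, that is, a face of $X$. So it has at most $4$ elements. Counting the pairs $(v,x)$ with $x\in K(v)$ gives $13\cdot2\le5\cdot4$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
By Theorem \ref{bigthm} and Proposition \ref{nomodel}, for some $m$ there is a complex $\Theta\in\sd(X*X*\Sigma_m)$ such that $\gamma(\Theta)$ is not the $f$-polynomial of a flag complex. Joins and stellar subdivisions of boundaries of simplicial polytopes are again such boundaries. So $\Theta$ is polytopal by Proposition \ref{poly}.
\end{proof}

\end{document}
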